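\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\def\P{{\mathbb P}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Sharp R\'enyi comparison for Bernoulli sums]{A sharp comparison of R\'enyi entropies for weighted Bernoulli sums via polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_w$ be a sum of independent fair Bernoulli variables with weights in an abelian group. We prove that $H_0(S_w)\le 2H_2(S_w)$, that is, the number of subset sums is at most the inverse square of the collision probability. The constant $2$ is optimal. Jain, Sah, and Sawhney conjectured the same inequality with $H_\infty$ in place of $H_2$. We prove their inequality with $3$ in place of $2$, and also with the constant $2$ and an additive error that is of lower order when $H_\infty(S_w)$ is large compared with the dissociated dimension of the weights. The exact conjecture remains open. The main tool is an iteration of Ar{\i}kan's polar transform on the dual group.
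\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The R\'enyi entropy of order $\alpha$ of a finitely supported random variable $Y$ with mass function $f$ is
$$
H_\alpha(Y)=\frac1{1-\alpha}\log\sum_t f(t)^\alpha .
$$
The limiting cases are the logarithm of the size of the support ($\alpha=0$), the Shannon entropy ($\alpha=1$), and $-\log\max f$ ($\alpha=\infty$). Logarithms are natural. As $\alpha$ grows, $H_\alpha(Y)$ can only decrease, and for general $Y$ no multiple of an entropy of positive order bounds $H_0(Y)$.

Weighted Bernoulli sums are more rigid. Let $G$ be an abelian group, let $w\in G^n$, and let $X$ be uniform on $\{0,1\}^n$. Put
$$
S_w=\sum_{j=1}^nX_jw_j,\qquad \rho(w)=\max_{t\in G}\P(S_w=t),
$$
and let $\cR(w)$ be the support of $S_w$, which is the set of subset sums of $w$. In their work on bin packing, Nederlof, Pawlewicz, Swennenhuis, and W\k{e}grzycki \cite{NPSW23} discovered that one large atom forces $\cR(w)$ to be small. Jain, Sah, and Sawhney \cite{JSS21} proposed the exact form of this trade-off. Its entropic formulation appears in \cite{Li26}, where it is credited to Madiman.

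\begin{conj}\label{conj:main}
Every $w\in\R^n$ satisfies $H_0(S_w)\le 2H_\infty(S_w)$. Equivalently, $|\cR(w)|\le\rho(w)^{-2}$.
\end{conj}

\begin{rmk}\label{rmk:sharp}
For $w=(1,\dots,1)$ we have $H_0(S_w)=\log(n+1)$, while $H_\alpha(S_w)=\frac12\log n+O_\alpha(1)$ for every $\alpha\in(0,\infty]$. Hence an inequality $H_0(S_w)\le CH_\alpha(S_w)$ valid for all $w$ requires $C\ge2$, whatever the positive order $\alpha$.
\end{rmk}

\subsection{Main results}

Throughout, $G$ is an arbitrary abelian group. Our main theorem attains the conjectured constant at order two.

\begin{thm}\label{thm:two}
For all $w\in G^n$,
$$
H_0(S_w)\le 2H_2(S_w).
$$
Equivalently, $|\cR(w)|\le\P(S_w=S_w')^{-2}$, where $S_w'$ is an independent copy of $S_w$.
\end{thm}

\begin{rmk}
It follows that $H_\alpha(S_w)\le2H_\beta(S_w)$ whenever $0\le\alpha\le\beta\le2$. By Remark \ref{rmk:sharp}, the best constant in $H_0(S_w)\le CH_\beta(S_w)$ is exactly $2$ for every $\beta\in(0,2]$, including the Shannon case. Theorem \ref{thm:two} can also be written as $|\cR(w)|\le\rho(w,w)^{-2}$, where $(w,w)$ lists every weight twice.
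\end{rmk}

The other two results concern the order $\infty$. Since $H_2\le2H_\infty$, Theorem \ref{thm:two} already gives $H_0(S_w)\le4H_\infty(S_w)$. The method gives more.

\begin{thm}\label{thm:three}
For all $w\in G^n$,
$$
H_0(S_w)\le 3H_\infty(S_w),\qquad\text{that is,}\qquad|\cR(w)|\le\rho(w)^{-3}.
$$
\end{thm}

Call $J\subseteq[n]$ \emph{dissociated} if the $2^{|J|}$ subset sums of $(w_j)_{j\in J}$ are distinct. The \emph{dissociated dimension} $d(w)$ is the largest size of such a set. One always has $H_\infty(S_w)\ge d(w)\log2$.

\begin{thm}\label{thm:additive}
There is an absolute constant $C$ such that, for all nonzero $w\in G^n$ and $d=d(w)$,
$$
H_0(S_w)\le2H_\infty(S_w)+Cd\log\left(2+\frac{H_\infty(S_w)}d\right).
$$
In particular, $|\cR(w)|\le\rho(w)^{-2-o(1)}$ as $H_\infty(S_w)/d(w)\to\infty$, uniformly in $n$ and $G$.
\end{thm}

\begin{rmk}
The near-extremal examples of \cite{JSS21} consist of $d$ widely separated weights, each repeated $k$ times. For them $H_\infty(S_w)/d\sim\frac12\log k$. Thus Theorem \ref{thm:additive} gives the conjectured exponent throughout the regime that contains these examples. We do not prove Conjecture \ref{conj:main} itself. The optimal exponent is now known to lie in $[2,3]$.
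\end{rmk}

\subsection{Comparison with related work}

Write $\rho(w)=e^{-\eps n}$ and $|\cR(w)|=e^{\delta n}$, with real weights. It was shown in \cite{NPSW23} that $\delta\to0$ as $\eps\to0$, and in \cite{JSS21} that $\delta=O(\sqrt\eps)$. The closest earlier work is that of Li \cite{Li26}, who obtained $\delta=O(\eps\log(1/\eps))$. Theorem \ref{thm:three} says that $\delta\le3\eps$.

Li also proved that $H_{1/2}(S_w)\le2H_\infty(S_w)$, and compared $H_\alpha$ with $H_\infty$ for every $\alpha>0$, with a constant of order $\log(1/\alpha)$ for small $\alpha$. Conjecture \ref{conj:main} asks for the constant $2$ on the whole range $[0,\infty]$ of orders. Li's theorem gives it on $[1/2,\infty]$, and Theorem \ref{thm:two} gives it on $[0,2]$.

The proofs in \cite{NPSW23, JSS21, Li26} work with a largest fiber of the map $x\mapsto\sum x_jw_j$. We work with probability measures $\nu$ on the dual group. Each has a relative entropy $D(\nu)$ and, for every $j$, a standard deviation $\eps_j(\nu)$ of the value of a random character at $w_j$. The argument has three steps, described here for small $\eps_j$.

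\begin{enumerate}
\item \textbf{Counting.} Every $\pi$ gives, roughly, $H_0(S_w)\le D(\pi)+\frac12\sum_j\eps_j(\pi)$. This step rests on the observation, used in \cite{NPSW23,JSS21}, that vectors with different sums remain distinct after relations among the weights are added to them.

\item \textbf{Fourier inversion.} The collision probability supplies a measure $\nu$ with, roughly, $H_2(S_w)\ge D(\nu)+\frac14\sum_j\eps_j(\nu)^2$. The difficulty is the mismatch between first and second powers of $\eps_j$.

\item \textbf{Polarization.} Replace two independent random characters $u,\theta$ by the conditional law of $u$ given $u\theta$ and the law of $u\theta$. Total entropy is conserved, and for each $j$ the product of the two standard deviations does not increase on average. Under iteration the first law absorbs the second. In effect, two copies of $\nu$ become one measure with entropy $2D(\nu)$ and standard deviations $\eps_j(\nu)^2$. This is the source of the exponent $2$.
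\end{enumerate}

The operation in (3) is Ar{\i}kan's polar transform \cite{Ari09}. Links between polarization and entropies of sums appear in \cite{ALM17}, and polarization on compact groups is studied in \cite{SGKW26}. We organize the iteration by minimizing an entropy functional, as Gowers, Green, Manners, and Tao do in \cite{GGMT25}. We also use a heat kernel inequality that goes back to Regev and Stephens-Davidowitz \cite{RSD17} and Price \cite{Pri17}.

\section{Proof of Theorem \ref{thm:two}}\label{sec:two}

We may assume that the $w_j$ are nonzero and generate $G$. Let $\mu$ be the Haar probability measure on the compact dual group $\widehat G$, and put $z_j(\chi)=\chi(w_j)$. Let $\cP$ be the set of probability measures on $\widehat G$ with a continuous density. For $\nu\in\cP$ define
$$
D(\nu)=\int\log\frac{d\nu}{d\mu}\,d\nu\ge0,\qquad c_j(\nu)=\left|\int z_j\,d\nu\right|,\qquad\eps_j(\nu)=\sqrt{1-c_j(\nu)^2}.
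$$
We use the Gibbs variational principle: if $F\ge0$ is continuous and not identically zero, then
\begin{equation}\label{eq:gibbs}
-\log\int F\,d\mu=\min_{\nu\in\cP}\left\{D(\nu)-\int\log F\,d\nu\right\},
\end{equation}
and the minimum is attained at $\nu\propto F\mu$.

\subsection{Heat kernels}

Let $p_M(x)=e^{-M}I_{|x|}(M)$, $x\in\Z$, be the law of the difference of two independent Poisson variables of mean $M/2$. Here $I_s$ is the modified Bessel function. For $\beta\in[0,\infty)^n$, take independent $\xi_j$ with laws $p_{\beta_j}$, and put
$$
h_\beta(t)=\P\Big(\sum_j\xi_jw_j=t\Big),\qquad K(\beta)=-\log h_\beta(0).
$$
The Fourier transform of $h_\beta$ is $\exp(-\sum_j\beta_j(1-\re z_j))$. Dividing it by $h_\beta(0)$ gives the density of a measure $\nu_\beta\in\cP$, which we call a \emph{Gibbs measure}. Fourier inversion gives
\begin{equation}\label{eq:coeff}
\int\chi(t)\,d\nu_\beta(\chi)=\frac{h_\beta(t)}{h_\beta(0)}\ge0 .
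\end{equation}
We abbreviate $c_j(\nu_\beta)$ to $c_j(\beta)$. Since the density is positive and $w_j\neq0$, we have $c_j(\beta)<1$. By H\"older's inequality $K$ is concave, and direct calculation gives
\begin{equation}\label{eq:K}
\partial_jK(\beta)=1-c_j(\beta),\qquad K(\beta)=D(\nu_\beta)+\sum_j\beta_j(1-c_j(\beta)).
\end{equation}

\begin{lem}\label{lem:heat}
Let $\nu\in\cP$.
\begin{enumerate}
\item For every $\beta$, we have $K(\beta)\le D(\nu)+\sum_j\beta_j(1-c_j(\nu))$.
\item If $c_j(\nu)<1$ for all $j$, then some $\beta$ satisfies $D(\nu_\beta)\le D(\nu)$ and $c_j(\beta)\ge c_j(\nu)$ for all $j$.
\item For every $\beta$ and all $s,t\in G$, the function $h=h_\beta$ satisfies
\begin{equation}\label{eq:rsd}
h(s)^2h(t)^2\le h(0)^2h(s+t)h(s-t).
\end{equation}
In particular, $\int z_j^2\,d\nu_\beta\ge c_j(\beta)^4$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose $\omega_j$ of modulus one with $\omega_j\int z_j\,d\nu=c_j(\nu)$, and let $F=\exp(-\sum_j\beta_j(1-\re\omega_jz_j))$. Then
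$$
\int F\,d\mu=\E\Big[\prod_j\omega_j^{\xi_j}\,;\ \sum_j\xi_jw_j=0\Big]\le h_\beta(0).
$$
Now apply \eqref{eq:gibbs}.

(2) Let $\eta=\frac12\min_j(1-c_j(\nu))$. The open set $O$ on which $1-\re z_j<\eta$ for all $j$ has positive measure, and $K(\beta)\le\eta\sum_j\beta_j-\log\mu(O)$. Hence $K(\beta)-\sum_j\beta_j(1-c_j(\nu))$ tends to $-\infty$ as $|\beta|\to\infty$, and it attains its maximum on $[0,\infty)^n$. At a maximizer, \eqref{eq:K} gives $c_j(\beta)\ge c_j(\nu)$, with equality if $\beta_j>0$. The maximum therefore equals $D(\nu_\beta)$, and it is at most $D(\nu)$ by (1).

(3) For finite $G$ this is contained in \cite{Pri17}, where it is deduced from \cite{RSD17}. Here is a direct proof. Let $N_j$ be independent Poisson variables of mean $2\beta_j$. Given these, let $B_j,B_j'$ be independent with law $\mathrm{Bin}(N_j,1/2)$. The pair $(B_j+B_j'-N_j,B_j-B_j')$ is the position of a planar simple random walk after $N_j$ steps, so its coordinates are independent with law $p_{\beta_j}$. Put $\Sigma=\sum N_jw_j$, and let $r$ be the conditional mass function of $\sum B_jw_j$ given $(N_j)$. It follows that
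$$
h(s)h(t)=\E\sum_{x:\,2x=\Sigma+s-t}r(x)r(x+t).
$$
In particular, $h(s)h(0)=\E\sum_{2x=\Sigma+s}r(x)^2$ for every $s$. The Cauchy--Schwarz inequality now gives \eqref{eq:rsd}. For the last assertion take $s=t=w_j$ and use \eqref{eq:coeff}.
\end{proof}

\subsection{Counting subset sums}

Call $q:\Z\to[0,\infty)$ \emph{$M$-admissible} if
$$
q(1-x)=q(x)\qquad\text{and}\qquad q(x)q(x+1)\ge p_M(x)^2\qquad(x\in\Z).
$$
Let $\iota(M)$ be the infimum of $\log\sum_xq(x)$ over all such $q$, and define
$$
V(\eps)=\inf_{M\ge0}\left\{M\big(1-\sqrt{1-\eps^2}\big)+\iota(M)\right\},\qquad0\le\eps\le1.
$$

\begin{lem}[Counting]\label{lem:count}
Every $\pi\in\cP$ satisfies $H_0(S_w)\le D(\pi)+\sum_jV(\eps_j(\pi))$.
\end{lem}

\begin{proof}
Fix $\beta$, choose $\beta_j$-admissible functions $q_j$, and put $q(x)=\prod_jq_j(x_j)$ for $x\in\Z^n$. Let $L=\{\ell\in\Z^n:\sum\ell_jw_j=0\}$. For $x\in\{0,1\}^n$, the symmetry of $q_j$ gives
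$$
q_j(x_j+\ell_j)q_j(x_j-\ell_j)=q_j(\ell_j)q_j(\ell_j+1)\ge p_{\beta_j}(\ell_j)^2 .
$$
Since $L=-L$, the AM--GM inequality yields
$$
\sum_{\ell\in L}q(x+\ell)\ge\sum_{\ell\in L}\sqrt{q(x+\ell)q(x-\ell)}\ge h_\beta(0).
$$
Exactly $|\cR(w)|$ cosets of $L$ meet $\{0,1\}^n$. Summing over them, we get $|\cR(w)|\,h_\beta(0)\le\prod_j\sum_xq_j(x)$. Thus $H_0(S_w)\le K(\beta)+\sum_j\iota(\beta_j)$. Apply Lemma \ref{lem:heat}(1) and optimize each $\beta_j$.
\end{proof}

The next lemma is a one-variable estimate, and the weights play no part in it.

\begin{lem}\label{lem:V}
For $0\le\eps\le1$,
$$
V(\eps)\le0.55\,\eps+0.18\,\eps^2\qquad\text{and}\qquad V(\eps)\le0.163+0.6\,\eps^2 .
$$
\end{lem}

\begin{proof}
\emph{Large $M$.} By a theorem of Hartman and Watson \cite{HW74}, for each $M>0$ there is a positive random variable $\tau$ such that $I_{|s|}(M)=I_0(M)\,\E e^{-s^2\tau/2}$ for all real $s$. We suppress the argument $M$. The Cauchy--Schwarz inequality and Chebyshev's association inequality give
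$$
\sqrt{I_{|x-1/2|}I_{|x+1/2|}}\ge I_0\,\E e^{-(x^2+1/4)\tau/2}\ge I_{|x|}I_{1/2}/I_0 .
$$
So $q(x)=e^{-M}I_{|x-1/2|}I_0/I_{1/2}$ is admissible. By Poisson summation, $\sum_xe^{-(x-1/2)^2\tau/2}\le\sum_xe^{-x^2\tau/2}$, and so $\sum_xI_{|x-1/2|}\le\sum_xI_{|x|}=e^M$. Therefore
$$
e^{\iota(M)}\le\frac{I_0}{I_{1/2}}=\frac{\sqrt{2\pi M}}{1-e^{-2M}}\cdot\frac1\pi\int_0^1\frac{e^{-2Ms}\,ds}{\sqrt{s(1-s)}} .
$$
On $[0,\frac34]$ use $(1-s)^{-1/2}\le1+\frac12s+\frac38s^2+s^3$, and on $[\frac34,1]$ use $e^{-2Ms}\le e^{-3M/2}$. This gives
$$
\iota(M)\le\frac1{8M}+\frac9{128M^2}+\frac{15}{64M^3}+\frac{\sqrt{2\pi M}}3e^{-3M/2}-\log(1-e^{-2M}).
$$
After multiplication by $M$, the right side is decreasing for $M\ge6$ and is less than $0.145$ at $M=6$. Hence $\iota(M)\le0.15/M$ for $M\ge6$. In particular $V(0)\le0$. If $0<\eps\le0.09$, then $\delta=1-\sqrt{1-\eps^2}\le0.0041$, and $M=\sqrt{0.15/\delta}$ is at least $6$. This choice gives
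$$
V(\eps)\le2\sqrt{0.15\,\delta}=\eps\sqrt{0.6/(2-\delta)}\le0.55\,\eps .
$$

\emph{Small $M$.} The indicator of $\{0,1\}$ is $0$-admissible, so $\iota(0)\le\log2$. For $M>0$, define an admissible $q$ by $q(1)=p_M(0)$, by $q(x+1)=p_M(x)^2/q(x)$ for $x\ge1$, and by symmetry. Since $p_M$ is symmetric and log-concave, induction gives $p_M(x)\le q(x)\le p_M(x-1)$ for $x\ge1$. Consequently
$$
\sum_xq(x)\le2\sum_{x=1}^8q(x)+2\sum_{x\ge8}p_M(x).
$$
Evaluating the right side gives the following upper bounds.
$$
\begin{array}{c|cccc|c|c}
M&e^Mq(1)&e^Mq(2)&e^Mq(3)&e^Mq(4)&\sum_xq(x)&\iota(M)\\\hline
4&11.3020&8.4276&4.8941&2.2758&1.0325&0.032\\
2&2.2796&1.1100&0.4277&0.1059&1.0698&0.068\\
1&1.2661&0.2523&0.0731&0.0068&1.1769&0.163\\
1/2&1.0635&0.0626&0.0163&0.0005&1.3865&0.327
\end{array}
$$
Let $V_M(\eps)$ be $M(1-\sqrt{1-\eps^2})$ plus the tabulated bound for $\iota(M)$, so that $V\le V_M$. For $M\ge1/2$ the function $V_M(\eps)-0.55\eps-0.18\eps^2$ is convex. It is therefore enough to compare values at the endpoints of the following intervals.
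$$
\begin{array}{c|c|c|c}
M&\text{interval}&V_M\text{ (rounded up)}&0.55\eps+0.18\eps^2\text{ (rounded down)}\\\hline
4&[0.09,\,0.2]&0.0483,\ 0.1129&0.0509,\ 0.1172\\
2&[0.2,\,0.42]&0.1085,\ 0.2530&0.1172,\ 0.2627\\
1&[0.42,\,0.74]&0.2555,\ 0.4904&0.2627,\ 0.5055\\
1/2&[0.74,\,0.962]&0.4907,\ 0.6905&0.5055,\ 0.6956
\end{array}
$$
For $\eps\ge0.962$ use $V\le\log2<0.6956$. This proves the first bound.

For the second bound put $c=\sqrt{1-\eps^2}$. If $c\ge2/3$, take $M=1$ and use $1-c\le0.6(1-c^2)$. If $1/3\le c\le2/3$, take $M=1/2$ and use $0.5c-0.6c^2\ge0.064$. If $c\le1/3$, use $\log2<0.763-0.6/9$.
\end{proof}

\subsection{Polarization}

For $c,\gamma\in[0,1]$ put
$$
P(c,\gamma)=\sqrt{(1-c^2)(1-\gamma^2)},\qquad Q(c,\gamma)=P(c,\gamma)\left(1-\frac{c^2\gamma^2}6\right).
$$
Both functions are continuous and nonincreasing in each variable, and $Q\le P$. The second factor of $Q$ is a small gain that will absorb the losses in Lemma \ref{lem:V}.

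\begin{lem}[One step]\label{lem:step}
Let $u$ and $\theta$ be independent random characters whose laws $\pi$ and $\nu$ are Gibbs measures. Let $\phi=u\theta$, let $\nu'$ be the law of $\phi$, and let $\pi_\phi$ be the conditional law of $u$ given $\phi$. Then $\pi_\phi,\nu'\in\cP$ and
\begin{equation}\label{eq:chain}
\E D(\pi_\phi)+D(\nu')=D(\pi)+D(\nu).
\end{equation}
Moreover, for each $j$, with $c=c_j(\pi)$ and $\gamma=c_j(\nu)$,
\begin{align}
\E\,\eps_j(\pi_\phi)^2&\le\eps_j(\pi)^2-\gamma^2(1-c^2)^2,\label{eq:progress}\\
\E\,P\big(c_j(\pi_\phi),c_j(\nu')\big)^2&\le P(c,\gamma)^2,\label{eq:P}\\
\E\,Q\big(c_j(\pi_\phi),c_j(\nu')\big)&\le Q(c,\gamma).\label{eq:Q}
\end{align}
\end{lem}

\begin{proof}
All the densities involved are positive and continuous. The map $(u,\theta)\mapsto(u,u\theta)$ preserves $\mu\times\mu$, so \eqref{eq:chain} is the chain rule for relative entropy.

Fix $j$ and write
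$$
z=u(w_j),\qquad y=\phi(w_j),\qquad m=\E[z\mid\phi],\qquad\eps=\sqrt{1-|m|^2},\qquad g=c\gamma .
$$
By \eqref{eq:coeff} and independence, $\E z=c$, $\E y=g$, and $\E\bar yz=\gamma$. Thus $c_j(\nu')=g$ and $\eps_j(\pi_\phi)=\eps$. Define
$$
\zeta=a+by,\qquad a=\frac{c(1-\gamma^2)}{1-g^2},\qquad b=\frac{\gamma(1-c^2)}{1-g^2},\qquad\sigma=\frac{P(c,\gamma)}{\sqrt{1-g^2}}>0 .
$$
We have $\E\zeta=c$ and $\E\bar y\zeta=\gamma$. So $\zeta$ is the orthogonal projection of $z$, and hence of $m$, on the span of $1$ and $y$. It follows that
$$
\E\bar\zeta m=\E|\zeta|^2=ac+b\gamma=1-\sigma^2,\qquad\text{and so}\qquad\E\eps^2\le\sigma^2 .
$$
This proves \eqref{eq:P}. It also proves \eqref{eq:progress}, because $1-c^2-\sigma^2=\gamma^2(1-c^2)^2/(1-g^2)$.

For \eqref{eq:Q}, we first bound $\Delta=\sigma-\E\eps$ from below. Write $\sigma^2+|\zeta|^2=1+Y$, where
$$
Y=2ab(\re y-g)=\frac{2g\sigma^2}{1-g^2}(\re y-g),\qquad\E Y=0 .
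$$
From $P(c,\gamma)\le1-g$ we get $\sigma^2\le(1-g)/(1+g)$, and hence $Y\le2g(1-g)/(1+g)^2\le1/4$. Therefore
$$
\sqrt{1+Y}=1+\frac Y2-\frac{Y^2}{2(1+\sqrt{1+Y})^2}\le1+\frac Y2-\frac{Y^2}9 .
$$
Lemma \ref{lem:heat}(3) gives $\E y^2\ge g^4$. So the variance of $\re y$ is at least $(1+g^4)/2-g^2=(1-g^2)^2/2$, and $\E Y^2\ge2g^2\sigma^4$. Since $\eps^2+|m|^2=1$, the Cauchy--Schwarz inequality gives $\sigma\eps+\re\bar\zeta m\le\sqrt{1+Y}$ pointwise. Taking expectations, we obtain
\begin{equation}\label{eq:Delta}
\Delta\ge\tfrac29\,g^2\sigma^3 .
\end{equation}

Next, expand $(\eps-\sigma)^2(1-\eps)\ge0$ and use $\E\eps^2\le\sigma^2$ to get
$$
\E\eps^3\le\sigma^3+(2\sigma+\sigma^2)\Delta .
$$
Since $g\le1-\sigma^2$, we have $g(1+\sigma)\le(1-\sigma)(1+\sigma)^2\le32/27$, so $g^2(1+\sigma)^2\le3/2$. Combining these facts with \eqref{eq:Delta},
\begin{align*}
\E\left[\eps\left(1-\frac{g^2(1-\eps^2)}6\right)\right]
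&\le\sigma\left(1-\frac{g^2}6\right)+\frac{g^2\sigma^3}6-\Delta\left(1-\frac{g^2(1+\sigma)^2}6\right)\\
&\le\sigma\left(1-\frac{g^2}6\right).
\end{align*}
Multiplication by $\sqrt{1-g^2}$ gives \eqref{eq:Q}.
\end{proof}

\begin{prop}[Polarization]\label{prop:polar}
Let $C\in\R$ and $A_j,B_j\ge0$. Suppose that
\begin{equation}\label{eq:hyp}
C\le D(\pi)+\sum_j\left(A_j\eps_j(\pi)+B_j\eps_j(\pi)^2\right)\qquad\text{for all }\pi\in\cP .
\end{equation}
Put $\Psi_j=A_jQ+B_jP^2$. Then
$$
C\le D(\pi)+D(\nu)+\sum_j\Psi_j\big(c_j(\pi),c_j(\nu)\big)\qquad\text{for all }\pi,\nu\in\cP .
$$
\end{prop}

\begin{proof}
Fix $\eta>0$, and let $\Phi_*$ be the infimum over $\cP\times\cP$ of the nonnegative functional
$$
\Phi(\pi,\nu)=D(\pi)+D(\nu)+\sum_j\Psi_j\big(c_j(\pi),c_j(\nu)\big)+\eta\sum_j\eps_j(\pi)^2 .
$$
It suffices to prove $\Phi_*\ge C$ and then let $\eta\to0$.

Mixing a measure with a small multiple of $\mu$ does not increase $D$, changes each $c_j$ arbitrarily little, and makes every $c_j$ less than $1$. By Lemma \ref{lem:heat}(2) and the monotonicity of $P$ and $Q$, there is therefore a sequence of pairs $(\pi_k,\nu_k)$ of Gibbs measures with $\Phi(\pi_k,\nu_k)\to\Phi_*$. Passing to a subsequence, assume that $c_j(\pi_k)\to c_j$ and $c_j(\nu_k)\to\gamma_j$ for all $j$.

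Apply Lemma \ref{lem:step} to $(\pi_k,\nu_k)$. Every resulting pair has $\Phi\ge\Phi_*$, so averaging over $\phi$ gives
$$
\Phi_*\le\Phi(\pi_k,\nu_k)-\eta\sum_jc_j(\nu_k)^2\big(1-c_j(\pi_k)^2\big)^2 .
$$
Letting $k\to\infty$, we find that for each $j$ either $\gamma_j=0$ or $c_j=1$. In both cases
$$
\Psi_j(c_j,\gamma_j)=A_j\sqrt{1-c_j^2}+B_j(1-c_j^2).
$$
Since $D(\nu_k)\ge0$, hypothesis \eqref{eq:hyp} for $\pi_k$ now shows that $\Phi(\pi_k,\nu_k)\ge C-o(1)$.
\end{proof}

Lemmas \ref{lem:count} and \ref{lem:V} verify \eqref{eq:hyp} with $C=H_0(S_w)$, $A_j=0.55$, and $B_j=0.18$. Taking $\pi=\nu$ in the conclusion, we obtain, for every $\nu\in\cP$ and with $v_j=\eps_j(\nu)^2$,
\begin{equation}\label{eq:master}
H_0(S_w)\le2D(\nu)+\sum_j\left[0.55\,v_j\left(1-\frac{(1-v_j)^2}6\right)+0.18\,v_j^2\right].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $\Lambda(c)=\log\frac2{1+c}$. With $v=1-c^2$,
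\begin{equation}\label{eq:series}
\Lambda(c)=\sum_{k\ge1}\binom{2k}k\frac{v^k}{2k\,4^k}\ge\frac v4+\frac{3v^2}{32}+\frac{5v^3}{96}.
\end{equation}
Parseval's identity gives $e^{-H_2(S_w)}=\int F\,d\mu$, where $F=\prod_j\frac{1+\re z_j}2$. Take $\nu\propto F\mu$. By \eqref{eq:gibbs} and Jensen's inequality, since $\Lambda$ is convex and decreasing,
$$
H_2(S_w)=D(\nu)+\sum_j\int\Lambda(\re z_j)\,d\nu\ge D(\nu)+\sum_j\Lambda(c_j(\nu)).
$$
By \eqref{eq:series},
$$
2\Lambda(c)-0.55\,v\left(1-\frac{(1-v)^2}6\right)-0.18\,v^2\ge\frac v{1200}\left(50-211v+235v^2\right).
$$
The quadratic is positive because $211^2<4\cdot50\cdot235$. Hence the right side of \eqref{eq:master} is at most $2H_2(S_w)$.
\end{proof}

\section{Proof of Theorem \ref{thm:three}}

We keep the notation of Section \ref{sec:two} and polarize three copies of one measure. Fourier inversion gives
\begin{equation}\label{eq:rho}
\rho(w)\le\int\prod_j\left(\frac{1+\re z_j}2\right)^{1/2}d\mu .
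\end{equation}
Let $\nu$ have density proportional to this integrand, and write $c_j=c_j(\nu)$ and $v_j=1-c_j^2$. As in the preceding proof,
\begin{equation}\label{eq:Hinf}
H_\infty(S_w)\ge D(\nu)+\frac12\sum_j\Lambda(c_j).
\end{equation}

Let $J=\{j:c_j<0.65\}$. Put $(A_j,B_j)=(0,0.6)$ for $j\in J$, and $(A_j,B_j)=(0.55,0.18)$ otherwise. By Lemmas \ref{lem:count} and \ref{lem:V}, hypothesis \eqref{eq:hyp} holds with $C=H_0(S_w)-0.163|J|$. Apply Proposition \ref{prop:polar} with our fixed $\nu$, and use $Q\le P$. The result says that \eqref{eq:hyp} also holds for the constant $C-D(\nu)$ and the coefficients $A_j\sqrt{v_j}$ and $B_jv_j$. A second application, with both measures equal to $\nu$, gives
$$
H_0(S_w)\le3D(\nu)+\sum_{j\in J}\left(0.163+0.6\,v_j^3\right)+\sum_{j\notin J}\left(0.55\,v_j^{3/2}+0.18\,v_j^3\right).
$$
In view of \eqref{eq:Hinf}, it remains to show that the $j$th summand is at most $\frac32\Lambda(c_j)$. We drop the index.

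If $c\ge0.65$, then $v\le0.58$. By \eqref{eq:series} it is enough that
$$
0.55\sqrt v-\tfrac9{64}v+\left(0.18-\tfrac5{64}\right)v^2\le\tfrac38 .
$$
The left side is increasing on $[0,1]$ and is less than $0.372$ at $v=0.58$.

If $c<0.65$, the tangent line at $1/2$ gives $\frac32\Lambda(c)\ge0.931-c$. So it is enough that
$$
\psi(c):=c+0.6(1-c^2)^3\le0.768\qquad\text{on }[0,0.65].
$$
We have $\psi''(c)=3.6(1-c^2)(5c^2-1)$. On $[0,1/\sqrt5]$ the function $\psi$ is concave, with $\psi(0.4)<0.756$ and $|\psi'(0.4)|<0.017$, so $\psi<0.763$ there. On $[1/\sqrt5,0.65]$ it is convex, and $\psi(0.65)<0.766$. The theorem follows. \qed

\section{Proof of Theorem \ref{thm:additive}}

Let $\mathbf 1_J\in\R^n$ denote the indicator of $J\subseteq[n]$, and let $S_J=\sum_{j\in J}X_jw_j$. Since $(\frac{1+x}2)^{1/2}\le e^{-(1-x)/4}$, the analogue of \eqref{eq:rho} for $S_J$ gives
\begin{equation}\label{eq:KJ}
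K\left(\tfrac14\mathbf 1_J\right)\le H_\infty(S_J)\le\min\{H_\infty(S_w),H_0(S_J)\}.
\end{equation}
Put $\nu=\nu_{\mathbf 1_{[n]}/4}$ and $\lambda_j=1-c_j(\nu)\in(0,1]$. By \eqref{eq:K} and \eqref{eq:KJ}, we have $D(\nu)\le H_\infty(S_w)-\frac14\sum_j\lambda_j$. The $j$th summand in \eqref{eq:master} is at most $0.73\,v_j\le1.46\,\lambda_j$. Hence
\begin{equation}\label{eq:error}
H_0(S_w)\le2H_\infty(S_w)+\sum_j\lambda_j .
\end{equation}
We bound the last sum with three lemmas. Part (1) of the first is a monotonicity of Ginibre type, and its proof is the one in \cite{Pri17}. Part (2) is a discrete analogue of the decay of Fisher information under convolution.

\begin{lem}\label{lem:mono}
The following hold for every $j$.
\begin{enumerate}
\item If $\beta\le\beta'$ coordinatewise, then $c_j(\beta)\le c_j(\beta')$.
\item If $\beta_j>0$, then $1-c_j(2\beta)\le-\frac12\log c_j(\beta)$.
\end{enumerate}
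\end{lem}

\begin{proof}
Write $h=h_\beta$ and $c=c_j(\beta)$. By \eqref{eq:rsd},
\begin{equation}\label{eq:logconv}
h(t+w_j)h(t-w_j)\ge c^2h(t)^2\qquad(t\in G).
\end{equation}

(1) The AM--GM inequality gives $h(t+w_j)+h(t-w_j)\ge2ch(t)$. Convolve with $h_{\beta'-\beta}$ and evaluate at $0$.

(2) The support of $h$ is a subgroup containing $w_j$, and we sum over this subgroup. Put $r(t)=\log(h(t+w_j)/h(t))$. By \eqref{eq:logconv}, $r(t-w_j)-r(t)\le-2\log c$. Using $(a-b)^2\le\frac12(a^2-b^2)\log(a/b)$, we get
\begin{align*}
2\big(h_{2\beta}(0)-h_{2\beta}(w_j)\big)&=\sum_t\big(h(t+w_j)-h(t)\big)^2\\
&\le\frac12\sum_t\big(h(t+w_j)^2-h(t)^2\big)r(t)\\
&=\frac12\sum_th(t)^2\big(r(t-w_j)-r(t)\big)\le-h_{2\beta}(0)\log c .
\end{align*}
The rearrangement is justified because $|r(t)|$ and $|r(t-w_j)|$ are both at most $-2\log c+(h(t+w_j)+h(t-w_j))/h(t)$.
\end{proof}

\begin{lem}\label{lem:lower}
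Let $L_j=1+\lfloor\log_2(1/\lambda_j)\rfloor$. For every $J\subseteq[n]$,
$$
\sum_{j\in J}\lambda_jL_j\le24\,K\left(\tfrac14\mathbf 1_J\right).
$$
\end{lem}

\begin{proof}
Put $\beta^{(k)}=2^{-k-2}\mathbf 1_J$ and $\lambda_{j,k}=1-c_j(\beta^{(k)})$ for $j\in J$ and $k\ge0$. Lemma \ref{lem:mono} gives $\lambda_{j,0}\ge\lambda_j$ and
$$
\lambda_{j,k+1}\ge1-e^{-2\lambda_{j,k}}\ge\frac{2\lambda_{j,k}}{1+2\lambda_{j,k}} .
$$
By induction, $1/\lambda_{j,k}\le2+2^{-k}/\lambda_j$. Thus $2^{-k}\lambda_{j,k}\ge\lambda_j/3$ for $0\le k<L_j$. By concavity of $K$ and \eqref{eq:K},
$$
K(\beta^{(k)})-K(\beta^{(k+1)})\ge2^{-k-3}\sum_{j\in J}\lambda_{j,k}.
$$
Sum over $k\ge0$ and use $K(0)=0$.
\end{proof}

The last lemma is a standard shattering argument.

\begin{lem}\label{lem:sauer}
For every $J\subseteq[n]$, we have $H_0(S_J)\le d+d\log(1+|J|/d)$.
\end{lem}

\begin{proof}
Let $\mathcal A\subseteq\{0,1\}^J$ consist of the lexicographically least representative of each value of $S_J$. Suppose that $\mathcal A$ shatters a set $I$ that is not dissociated. There is then a nonzero $\ell\in\{-1,0,1\}^J$, supported on $I$, with $\sum\ell_jw_j=0$. After a change of sign, its first nonzero entry is $-1$. By shattering, some $x\in\mathcal A$ has $x+\ell\in\{0,1\}^J$, which contradicts the minimality of $x$. So $\mathcal A$ shatters no set of size greater than $d$. The Sauer--Shelah lemma \cite{Sau72, She72} gives $|\mathcal A|\le\sum_{i\le d}\binom{|J|}i\le\binom{|J|+d}d\le(e(1+|J|/d))^d$.
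\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:additive}]
For an integer $t\ge1$, let $J_t=\{j:L_j\le t\}$ and $W_t=\sum_{j\in J_t}\lambda_jL_j$. Every $j\in J_t$ has $\lambda_j>2^{-t}$, so $|J_t|\le2^tW_t$. By \eqref{eq:KJ} and Lemmas \ref{lem:lower} and \ref{lem:sauer}, we have $W_t\le24H_\infty(S_w)$ and
$$
\frac{W_t}d\le24\left(1+t\log2+\log\left(1+\frac{W_t}d\right)\right).
$$
The latter inequality implies $W_t\le C_1dt$ for an absolute constant $C_1$. Since $\sum_{t\ge L}\frac1{t(t+1)}=\frac1L$,
$$
\sum_j\lambda_j=\sum_{t\ge1}\frac{W_t}{t(t+1)}\le\sum_{t\ge1}\frac{\min\{C_1dt,\,24H_\infty(S_w)\}}{t(t+1)}\le Cd\log\left(2+\frac{H_\infty(S_w)}d\right).
$$
Together with \eqref{eq:error}, this proves the theorem.
\end{proof}

\begin{rmk}[Biased variables]
Li \cite{Li26} asked for a dimension-free comparison when the $X_j$ are independent with $p\le\P(X_j=1)\le1-p$. Inequality \eqref{eq:master} provides one. The Fourier transform of $S_w$ is then at most $\exp(-p(1-p)\sum_j(1-\re z_j))$ in modulus. By concavity of $K$, this gives $H_\infty(S_w)\ge2p(1-p)K(\frac12\mathbf 1_{[n]})$. On the other hand, \eqref{eq:master} with $\nu=\nu_{\mathbf 1_{[n]}/2}$ and \eqref{eq:K} give $H_0(S_w)\le2.92\,K(\frac12\mathbf 1_{[n]})$. Hence
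$$
H_0(S_w)\le\frac3p\,H_\infty(S_w).
$$
A single variable shows that the order $1/p$ is optimal.
\end{rmk}

\section{Further directions}

\begin{enumerate}
\item \textbf{Orders above two.} Conjecture \ref{conj:main} is equivalent to $H_0(S_w)\le2H_\alpha(S_w)$ for all finite $\alpha$. A natural next case is $\alpha=3$. It states that $|\cR(w)|$ is at most the reciprocal of the probability that three independent copies of $S_w$ coincide, and it would imply both Theorem \ref{thm:two} and Theorem \ref{thm:three}.

\item \textbf{A sharper counting lemma.} We expect the full conjecture to require a replacement for Lemma \ref{lem:count}. For $n$ equal weights, a Gaussian approximation suggests that this lemma bounds $|\cR(w)|$ by no less than about $\sqrt{\pi e/2}\,n\approx2.07n$, whereas $\rho(w)^{-2}\sim\pi n/2\approx1.57n$.
\end{enumerate}

\end{document}
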